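\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\LBs}{\mathsf{LB}_{\mathsf{str}}}
\newcommand{\LBc}{\mathsf{LB}_{\mathsf{com}}}
\newcommand{\LBr}{\mathsf{LB}_{\mathsf{reg}}}
\newcommand{\Dmax}{\mathbb{D}_{\mathsf{max},\,\LB}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\diam}{\hfill$\diamond$}
\newcommand{\step}[1]{\textcircled{\raisebox{-0.3pt}{\scriptsize #1}}}

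\begin{document}

\title[Complete and regular LB-spaces are derived equivalent]{A short proof of the relative derived equivalence\\ of complete and regular LB-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46M18, 46A13; Secondary 18G80}
\keywords{LB-space, strict inductive limit, relative derived category}

\begin{abstract}
Wegner proved that complete and regular LB-spaces have equivalent bounded, and equivalent right bounded, derived categories relative to the algebraically exact sequences of LB-spaces. We give a short proof. A single formula replaces any complex of LB-spaces by a quasi-isomorphic complex of strict, hence complete, LB-spaces. The argument involves no induction and none of the theory of one-sided exact categories. It applies equally to left bounded and unbounded complexes, and to LF-spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC-1}

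A Hausdorff locally convex space $X$ is an \emph{LB-space} if it is the locally convex inductive limit of Banach spaces $X_0\hookrightarrow X_1\hookrightarrow\cdots$ with continuous inclusions. It is \emph{regular} if each of its bounded sets is a bounded subset of some step $X_n$. It is \emph{strict} if the steps can be chosen so that each one is a topological subspace of the next. Classical results of Dieudonn\'e, Schwartz \cite{DS49}, K\"othe \cite{K50} and Grothendieck \cite{G55} give the chain
$$
\LBs\subseteq\LBc\subseteq\LBr\subseteq\LB
$$
of the categories of strict, complete, regular and all LB-spaces. Whether the middle inclusion is an equality is an old problem, see Bierstedt \cite[Problem 1 on p.~78]{Klaus}.

\begin{question}[attributed to Grothendieck]\label{Q-G}
Does regularity of an LB-space force its completeness?
\end{question}

Wegner \cite{W25} proposed to compare the two classes through their derived categories. Adapting a definition of \v{S}\v{t}ov\'{\i}\v{c}ek, Kerner, Trlifaj \cite{SKT11}, he formed these relative to $(\LB,\Dmax)$, where $\Dmax$ is the class of all kernel-cokernel pairs in $\LB$. His main result \cite[Thms 1.3 and 8.10]{W25} says that $\LBc\hookrightarrow\LBr$ induces an equivalence of the bounded, and of the right bounded, relative derived categories. Later work treats hearts of one-sided exact categories of locally convex spaces \cite{LW26} and exact structures on regular LF-spaces \cite{BW26}; we know of no later proof of the equivalence.

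\smallskip

The proof in \cite{W25} begins by making $\LBr$ a strongly deflation-exact category, which is done there by means of Mackey completions and a description of the semistable cokernels. Its acyclic complexes are then compared with those of $\LB$. Next, following Hartshorne \cite[I.4.6]{H66} and Henrard, van Roosmalen \cite{HR20}, a right bounded complex is resolved from right to left by successive pullbacks. For bounded complexes the process is stopped by splicing in a finite resolution, and in both cases the mapping cone is shown to be acyclic. A calculation with fractions ends the proof.

\smallskip

We keep this last calculation and replace the steps before it by a formula. Let $(X^{\bullet},d)$ be a complex of LB-spaces, let $S^j$ be the direct sum of the steps of $X^j$, and let $\sigma\colon S^j\to X^j$ be summation. Put
\begin{equation}\label{EQ-Y}
\begin{gathered}
Y^j:=\bigl\{(a,b)\in S^j\oplus S^{j+1}\:\big|\:d\sigma a=\sigma b\bigr\},\\
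\partial(a,b):=(b,0),\qquad\varepsilon(a,b):=\sigma a.
\end{gathered}
\end{equation}
Then $\varepsilon\colon(Y^{\bullet},\partial)\to(X^{\bullet},d)$ is a surjective chain map whose null space is an exact complex, and each $Y^j$ is a strict LB-space in a natural way. Working with strict spaces is what makes this possible. The $\LB$-kernel of a map out of a complete LB-space is not known to be complete \cite[Section 5]{W25}, but the $\LB$-kernel of a map out of a strict LB-space is plainly strict. Since \eqref{EQ-Y} treats all degrees at once, boundedness plays no role, and we obtain the following.

\begin{thm}\label{MAIN}
For every $*\in\{\bb,-,+,\varnothing\}$ the natural functor
$$
\DD^{*}\bigl(\LBc;(\LB,\Dmax)\bigr)\longrightarrow\DD^{*}\bigl(\LBr;(\LB,\Dmax)\bigr)
$$
is a triangle equivalence.
\end{thm}

The cases $*=\bb$ and $*=-$ are Wegner's theorem. The proof consists of Proposition \ref{REPLACE} and Theorem \ref{GENERAL}, and its only substantial analytic input is the completeness of strict inductive limits. The rest of the text recalls the definitions and checks that $\Dmax$-acyclicity is ordinary exactness. We do not answer Question \ref{Q-G}, nor its variants for non-relative derived categories in \cite[Question 1.2]{W25}.

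\section{LB-spaces}\label{SEC-2}

Scalars are real or complex, and morphisms are continuous linear maps. A linear map from an inductive limit into a locally convex space is continuous iff it is continuous on every step. Allowing Fr\'echet steps in the definition of an LB-space gives the \emph{LF-spaces}. We quote two textbook theorems in this generality.

\begin{thm}[{\cite[II.6.4 and II.6.6]{Schaefer}}]\label{STRICT}
Let $Y_0\subseteq Y_1\subseteq\cdots$ be Fr\'echet spaces, each a topological linear subspace of the next. Then their locally convex inductive limit is Hausdorff and complete.\diam
\end{thm}

\begin{thm}[{Grothendieck \cite{G55}, see \cite[24.33 and 24.30]{MV}}]\label{GROTH}
{\rm(i)} A morphism from a Fr\'echet space into an LF-space $\colim_nX_n$ factors continuously through some $X_n$.

{\rm(ii)} A surjective morphism between LF-spaces is open.\diam
\end{thm}

A closed, bounded, absolutely convex subset of a complete space spans a Banach space. Hence (i) gives the inclusion $\LBc\subseteq\LBr$. It also gives the well-known description of the kernel of a morphism $f\colon X\to Y$ in $\LB$: this is the inclusion of the vector space $f^{-1}(0)$, topologized as $\colim_n(f^{-1}(0)\cap X_n)$. The cokernel of $f$ is the quotient map onto $Y/\overline{\ran f}$, which is an LB-space with steps $Y_n/(Y_n\cap\overline{\ran f})$.

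\section{Acyclic complexes}\label{SEC-3}

We call a cochain complex of LB-spaces \emph{exact}, and a chain map a \emph{quasi-isomorphism}, if this is the case after forgetting the topologies. The notion used in \cite[Dfn 7.1]{W25}, following \cite{HKRW}, is phrased differently.

\begin{dfn}\label{DFN-AC}
Let $\Dmax$ be the class of pairs $(i,p)$ with $i=\ker p$ and $p=\operatorname{cok}i$ in $\LB$; one calls $i$ an \emph{inflation} and $p$ a \emph{deflation}. A complex $X^{\bullet}$ over $\LB$ is \emph{$\Dmax$-acyclic} if each differential $d^{j-1}$ is a composition
$$
X^{j-1}\xrightarrow{\;p^{j-1}\;}Z^j\xrightarrow{\;i^j\;}X^j
$$
of a deflation $p^{j-1}=\operatorname{cok}d^{j-2}$ and an inflation $i^j=\ker d^j$.\diam
\end{dfn}

That the two notions agree was noted in \cite[Prop 7.2(i)]{W25}. We include the argument.

\begin{prop}\label{DICT}
A complex over $\LB$ is $\Dmax$-acyclic iff it is exact.
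\end{prop}

\begin{proof}
``$\Longrightarrow$'' Cokernels are surjective, so $\ran d^{j-1}=\ran i^j=(d^j)^{-1}(0)$.

\smallskip

``$\Longleftarrow$'' Let $i^j\colon Z^j\to X^j$ be the kernel of $d^j$ and write $d^{j-1}=i^jp^{j-1}$. By exactness $p^{j-1}$ is surjective, so it is open by Theorem \ref{GROTH}(ii). Its null space is $\ran i^{j-1}=\ran d^{j-2}$. Thus $p^{j-1}$ is a cokernel of both $i^{j-1}$ and $d^{j-2}$. Since $i^j$ is injective, $i^{j-1}$ is a kernel of $p^{j-1}$. Hence $(i^{j-1},p^{j-1})\in\Dmax$ for every $j$.
\end{proof}

We come to the main step.

\begin{prop}\label{REPLACE}
For every complex $X^{\bullet}$ over $\LB$ there are a complex $Y^{\bullet}$ over $\LBs$ and a quasi-isomorphism $\varepsilon\colon Y^{\bullet}\to X^{\bullet}$, with $Y^j=0$ whenever $X^j=X^{j+1}=0$.
\end{prop}

\begin{proof}
For each $j\in\ZZ$ choose steps $(X^j_n)_{n\in\NN}$ of $X^j$; they need not be compatible with the differentials. The algebraic direct sum $S^j:=\bigoplus_nX^j_n$ is the union of the Banach spaces $S^j_n:=X^j_0\oplus\cdots\oplus X^j_n$. The summation map $\sigma\colon S^j\to X^j$ is surjective, and it is continuous on each $S^j_n$. Define $Y^j$, $\partial$ and $\varepsilon$ by \eqref{EQ-Y}. The statement on vanishing is then clear.

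\smallskip

\step{1} Let $(a,b)\in Y^j$. Then $d\sigma b=dd\sigma a=0$, so $\partial(a,b)=(b,0)$ lies in $Y^{j+1}$. We have $\partial\partial=0$ and $\varepsilon\partial(a,b)=\sigma b=d\varepsilon(a,b)$. Thus $\varepsilon$ is a map of complexes of vector spaces. It is surjective: given $x\in X^j$, choose $a$ and $b$ with $\sigma a=x$ and $\sigma b=dx$. Its null space is the complex
$$
N^j=\bigl\{(a,b)\in S^j\oplus S^{j+1}\:\big|\:\sigma a=0,\ \sigma b=0\bigr\}.
$$
A cycle in $N^j$ has the form $(a,0)$ and is the boundary of $(0,a)\in N^{j-1}$. So $N^{\bullet}$ is exact, and the long exact cohomology sequence shows that $\varepsilon$ is bijective on cohomology.

\smallskip

\step{2} The space $Y^j_n:=Y^j\cap(S^j_n\oplus S^{j+1}_n)$ is closed in $S^j_n\oplus S^{j+1}_n$, being the null space of the continuous map $(a,b)\mapsto d\sigma a-\sigma b$ into the Hausdorff space $X^{j+1}$. It is therefore a Banach space. It is a topological subspace of $Y^j_{n+1}$, because $S^j_n\oplus S^{j+1}_n$ is one of $S^j_{n+1}\oplus S^{j+1}_{n+1}$. We give $Y^j=\bigcup_nY^j_n$ the inductive limit topology, which by Theorem \ref{STRICT} makes it a strict LB-space. The restrictions $\partial\colon Y^j_n\to Y^{j+1}_n$ and $\varepsilon\colon Y^j_n\to X^j$ are continuous, and hence so are $\partial$ and $\varepsilon$.
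\end{proof}

\begin{rmk}
(i) The map $\sigma$ is the right half of the standard resolution of an inductive limit, see \cite{Vogt92} and \cite[Rmk 4.2]{W25}. The other ingredient is standard as well: every graded space $V$ yields a contractible complex $C(V)^j=V^j\oplus V^{j+1}$ with differential $(a,b)\mapsto(b,0)$. Formula \eqref{EQ-Y} is the pullback of $C(S)\to C(X)$ along $X^{\bullet}\to C(X)$, $x\mapsto(x,dx)$.

\smallskip

(ii) The strict LB-spaces play the part of a cotilting torsion-free class in an abelian category. For such classes the derived equivalence is known, see Bondal, Van den Bergh \cite[Lem 5.4.2]{BV03}, who also credit Schneiders. Its extension to preresolving subcategories of deflation-exact categories \cite[Thm 1.1]{HR20} could be applied to $\LBs\subseteq\LB$. Both results rest on the inductive construction of \cite[I.4.6]{H66}, which \eqref{EQ-Y} replaces here.\diam
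\end{rmk}

\section{Derived categories}\label{SEC-4}

Let $\cB\subseteq\LB$ be a full additive subcategory and let $\K(\cB)=\K^{\varnothing}(\cB)$ be its homotopy category. For $*=\bb,-,+$ let $\K^{*}(\cB)$ consist of the objects isomorphic to a bounded, right bounded or left bounded complex, respectively. As usual, questions of size are settled by fixing a universe.

\begin{dfn}[{\cite[Dfn 3.6]{SKT11}, \cite[Dfn 8.6]{W25}}]
Write $\Ac^{*}(\cB)\subseteq\K^{*}(\cB)$ for the full subcategory of complexes that are $\Dmax$-acyclic over $\LB$. The \emph{relative derived category} is the Verdier quotient
$$
\DD^{*}\bigl(\cB;(\LB,\Dmax)\bigr):=\K^{*}(\cB)/\Ac^{*}(\cB).
$$
We abbreviate it by $\DD^{*}(\cB)$.\diam
\end{dfn}

By Proposition \ref{DICT}, $\Ac^{*}(\cB)$ consists of the complexes whose cohomology vector spaces vanish. It is therefore a thick triangulated subcategory, and the maps with cone in it are the quasi-isomorphisms. The construction of the Verdier quotient \cite[Section 2.1]{Neeman} thus gives the following description. Every morphism $X\to X'$ in $\DD^{*}(\cB)$ is a fraction $fs^{-1}$, where $s\colon Z\to X$ and $f\colon Z\to X'$ are in $\K^{*}(\cB)$ and $s$ is a quasi-isomorphism. The fraction is zero iff $ft=0$ in $\K^{*}(\cB)$ for some quasi-isomorphism $t\colon W\to Z$ in $\K^{*}(\cB)$.

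\begin{thm}\label{GENERAL}
Let $\LBs\subseteq\cB\subseteq\cA\subseteq\LB$ be full additive subcategories and let $*\in\{\bb,-,+,\varnothing\}$. Then the natural functor $F\colon\DD^{*}(\cB)\to\DD^{*}(\cA)$ is a triangle equivalence.
\end{thm}

\begin{proof}
The inclusion $\K^{*}(\cB)\subseteq\K^{*}(\cA)$ is a fully faithful triangle functor and preserves exact complexes, so it induces the triangle functor $F$. Every $X\in\K^{*}(\cA)$ receives a quasi-isomorphism $\varepsilon_X$ from an object of $\K^{*}(\cB)$: apply Proposition \ref{REPLACE} to a complex that is isomorphic to $X$ and bounded as prescribed by $*$. In particular, $F$ is essentially surjective.

\smallskip

\step{1} Let $X,X'\in\K^{*}(\cB)$ and let $fs^{-1}\colon X\to X'$ be a morphism in $\DD^{*}(\cA)$, with $s\colon Z\to X$. It equals $(f\varepsilon_Z)(s\varepsilon_Z)^{-1}$, which is a fraction over $\cB$. Hence $F$ is full.

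\smallskip

\step{2} Let $fs^{-1}$ be a morphism in $\DD^{*}(\cB)$ that $F$ sends to zero. Then $ft=0$ for some quasi-isomorphism $t\colon W\to Z$ in $\K^{*}(\cA)$. Now $t\varepsilon_W$ is a quasi-isomorphism in $\K^{*}(\cB)$ with $f(t\varepsilon_W)=0$, so $fs^{-1}=0$ in $\DD^{*}(\cB)$. Hence $F$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Strict LB-spaces are complete by Theorem \ref{STRICT}. We may thus apply Theorem \ref{GENERAL} with $\cB=\LBc$ and $\cA=\LBr$.
\end{proof}

\begin{rmk}
(i) Steps \step{1} and \step{2} above are the usual argument with fractions, see \cite[Prop 7.2.1]{KS}, \cite[Lem 3.8]{SKT11} and \cite[Proof of Thm 8.8]{W25}.

\smallskip

(ii) Regularity was never used. By Theorem \ref{GENERAL} the four categories $\LBs$, $\LBc$, $\LBr$ and $\LB$ all have equivalent relative derived categories.

\smallskip

(iii) Apart from Theorems \ref{STRICT} and \ref{GROTH}, we used only that the class of Banach spaces is stable under finite direct sums, closed subspaces and quotients by closed subspaces. The same is true of Fr\'echet spaces. Theorems \ref{MAIN} and \ref{GENERAL} and their proofs therefore remain valid with LF in place of LB. It does not matter here that regular LF-spaces, in contrast to regular LB-spaces, fail to form a preabelian category \cite[Thm 1]{BW26}.\diam
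\end{rmk}

\end{document}
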